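# Acceleration of Markov Chain Monte Carlo-based Gradient Descent beyond Step-Size Learning by Frozen Random Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ohzeki method solves combinatorial optimization problems with $m$ linear constraints by combining Markov-chain Monte Carlo (MCMC) with gradient descent, and deep unfolding accelerates it by learning step sizes. This study proves that freezing the random numbers of the sampler gives an acceleration that no step sizes can give. Freezing the last pass multiplies the probability of finding each feasible solution, including the optimum, by at least $(3\epsilon)^{-m}$. Here $\epsilon^2$ is of order $m/N$ for well-spread constraints on $N$ thermally active variables. The bound holds at every temperature and is optimal up to the constant 3. For fixed $m$ and under Dobrushin's condition, freezing the whole chain samples the exactly constrained Boltzmann distribution in $O(\log\log N)$ iterations and polylogarithmically many MCMC runs. In the same setting, every step-size schedule needs $\Omega(N^{m/2})$ samples to find one feasible solution.

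---

Combinatorial optimization problems (COPs) are often attacked with samplers such as MCMC, which draw low-cost candidates from a Boltzmann distribution [1]. Linear constraints are an obstacle for these samplers, because a quadratic penalty couples all the variables it involves. The Ohzeki method [2] avoids the penalty. It attaches a multiplier to each constraint and tunes the multipliers by gradient descent until the constraints hold on average.

Recent work has concentrated on speeding up this descent. Hagiwara and Takabe [3] learned its step sizes by deep unfolding [4]. They showed numerically that the resulting deep-unfolded Ohzeki method (DUOM) needs fewer iterations than a fixed step size. DUOM has since been transferred to quantum annealers [5] and extended to inequality constraints [6], and Ou [7] has replaced the scalar step with a quasi-Newton step.

However, these updates improve only the multiplier, and a sample drawn at the best multiplier still fluctuates around the constraints. In the full-chip experiments of Ref. [7], with several thousand variables and four or eight constraints, no raw sample was feasible, and feasibility required a greedy repair. We show that equilibrium sampling has a barrier of this kind that no update rule can cross.

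This study crosses the barrier by keeping the random numbers fixed while the multiplier moves. The descent then corrects the violation of one particular sample. We analyze two versions, neither of which needs training. The first freezes only the last pass and can follow any sampler. The second freezes the whole Markov chain.

Adjusting a parameter with fixed random numbers until a statistic takes a given value is due to Engen and Lillegård [8] and to Lindqvist and Taraldsen [9]. Our first algorithm is a constrained form of perturb-and-MAP [10], and for one cardinality constraint it reduces to Pareto sampling [11]. The convergence of the second resembles that of interpolation search [12]. The closest complexity result is that of Jain et al. [13], who used multistage sampling to remove the rejection overhead for one size constraint on bounded-degree graphs. Several global constraints have been studied for colorings [14]. To our knowledge, the two theorems below are new.

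We consider the problem

$$
\min_{x\in\{0,1\}^N} f_0(x)\quad\text{s.t.}\quad g(x):=Ax-C=0, \tag{1}
$$

where $f_0$ is quadratic and $A$ has columns $a_1,\dots,a_N\in\mathbb R^m$. At inverse temperature $\beta$, write $-\beta f_0(x)=\sum_i b_ix_i+\sum_{i<j}J_{ij}x_ix_j$, with $J$ symmetric and $J_{ii}=0$. Let $\sigma(y)=1/(1+e^{-y})$, and let $|\cdot|$ denote the Euclidean norm. With $\beta$ absorbed in the multiplier $v$, the Ohzeki method is

$$
Q_v(x)=e^{-\beta f_0(x)+v\cdot g(x)-\phi(v)},\qquad v^{(t+1)}=v^{(t)}-\eta_t\langle g\rangle_{v^{(t)}}. \tag{2}
$$

The normalizer $\phi$ is convex, with gradient $\langle g\rangle_v$ and Hessian equal to the covariance of $g$. For feasible $x$,

$$
Q_v(x)=e^{-\beta f_0(x)-\phi(v)}. \tag{3}
$$

Thus a minimizer $v^*$ of $\phi$ maximizes the probability of all feasible solutions at once.

Call a solver *refreshed* if each sample has law $Q_v$, given the multiplier $v$ at which it is drawn. With an equilibrated sampler, this class includes DUOM with any step sizes, as well as momentum and quasi-Newton updates. For a set $\mathcal S$ of feasible solutions, a union bound shows that every refreshed solver satisfies

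$$
\Pr(\text{one of } S \text{ samples lies in }\mathcal S)\le S\,\sup_vQ_v(\mathcal S). \tag{4}
$$

Our first method increases this rate by freezing the last pass. Let $I$ be a set of spins with no couplings among them, such as one sublattice of a square lattice. Given a sample $z$, put $\lambda_i=b_i+\sum_{j\notin I}J_{ij}z_j$. A heat-bath pass over $I$ sets $x_i=\mathbf 1[\lambda_i+a_i\cdot v>\xi_i]$, where the $\xi_i$ are independent with distribution function $\sigma$.

If $\xi$ is frozen and $\langle g\rangle$ is replaced by the residual of this pass, the update in Eq. (2) becomes subgradient descent on the dual of a linear program. Algorithm 1 solves that program directly. This needs no further sampler calls and takes polynomial time, which is linear in $N$ for fixed $m$ [15].

> **Algorithm 1: Frozen last pass**
> 1. **Input:** a sample $z$ from any sampler, and the set $I$.
> 2. Compute $\lambda_i$ and draw $\xi_i$ for $i\in I$.
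> 3. Maximize $\sum_{i\in I}(\lambda_i-\xi_i)y_i$ over $y\in[0,1]^N$, subject to $Ay=C$ and $y_j=z_j$ for $j\notin I$.
> 4. **Return** the maximizer if it exists and is binary. Otherwise report failure.

Assume that the $a_i$ with $i\in I$ span $\mathbb R^m$. Otherwise, replace $\mathbb R^m$ by their span in what follows.

**Theorem 1.** *Let $x$ be feasible and let $v\in\mathbb R^m$. With $\lambda_i$ evaluated at $z=x$, define*

$$
\chi_i=\sigma'(\lambda_i+a_i\cdot v),\qquad H=\sum_{i\in I}\chi_ia_ia_i^{\mathsf T},\qquad \epsilon^2=\max_{i\in I}a_i^{\mathsf T}H^{-1}a_i .
$$

*Then*

$$
\Pr(\text{Algorithm 1 returns }x)\ge\max\{1,(3\epsilon)^{-m}\}\;\Pr(z_{I^c}=x_{I^c})\,Q_v(x_I\mid x_{I^c}). \tag{5}
$$

*In particular, if $z\sim Q_v$, this probability is at least $\max\{1,(3\epsilon)^{-m}\}\,Q_v(x)$.*

No condition is imposed on the temperature, the coupling strengths, or the mixing of the sampler. The last two factors in Eq. (5) give the probability of obtaining $x$ with an ordinary pass. Since $\sum_{i\in I}\chi_ia_i^{\mathsf T}H^{-1}a_i=m$, we have $\epsilon^2\approx m/\sum_{i\in I}\chi_i$ when the leverages $a_i^{\mathsf T}H^{-1}a_i$ are comparable.

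*Proof.* Condition on $z_{I^c}=x_{I^c}$. Put $s_i=2x_i-1$ and $t_i=s_i(\lambda_i+a_i\cdot v)$, and define the random polyhedron

$$
\mathcal K=\{u\in\mathbb R^m:\ s_i\xi_i<t_i+s_ia_i\cdot u\ \text{ for all } i\in I\}.
$$

If $u\in\mathcal K$, any other admissible point $y$ of the linear program satisfies

$$
\sum_{i\in I}(\lambda_i-\xi_i)(x_i-y_i)=\sum_{i\in I}\bigl(\lambda_i+a_i\cdot(v+u)-\xi_i\bigr)(x_i-y_i)>0 .
$$

Hence $x$ is returned whenever $\mathcal K\ne\emptyset$.

Let $\ell_i(u)=\log\sigma(t_i+s_ia_i\cdot u)$ and $q(u)=\exp\sum_i\ell_i(u)$. Then $\Pr(u\in\mathcal K)=q(u)$ and $q(0)=Q_v(x_I\mid x_{I^c})$. This proves Eq. (5) with the factor 1, so we may assume $\epsilon\le1/3$.

After a linear change of variables, $H$ is the identity and $|a_i|\le\epsilon$. The weights $\nu_i=\chi_i|a_i|^2$ then sum to $m$. Let $u,u'$ be independent standard Gaussian vectors, and set

$$
Y=\mathbb E_u\bigl[\mathbf 1[u\in\mathcal K]\,q(u)^{-1/2}\bigr].
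$$

By the Cauchy–Schwarz inequality, $\Pr(\mathcal K\neq\emptyset)\ge(\mathbb EY)^2/\mathbb EY^2$.

For the first moment, let $B$ be a Bernoulli variable with mean $r=\sigma(-t_i)$, and therefore with variance $\chi_i$. Put $w=s_ia_i\cdot u$, so that $\ell_i(0)-\ell_i(u)=\log\mathbb E_Be^{-wB}$. Since $w$ is centered, Jensen's inequality gives

$$
\ell_i(0)-\mathbb E_u\ell_i(u)\le\log\mathbb E_Be^{|a_i|^2(B-r)^2/2}\le\chi_i\bigl(e^{|a_i|^2/2}-1\bigr)\le\tfrac12\nu_ie^{\epsilon^2/2}.
$$

The middle step uses $e^{hy}\le1+y(e^h-1)$ for $0\le y\le1$. Another application of Jensen's inequality yields

$$
(\mathbb EY)^2=\bigl(\mathbb E_uq(u)^{1/2}\bigr)^2\ge q(0)\exp\bigl(-\tfrac m2e^{\epsilon^2/2}\bigr). \tag{6}
$$

For the second moment, $\Pr(u,u'\in\mathcal K)=\prod_i\min\{e^{\ell_i(u)},e^{\ell_i(u')}\}$. Therefore

$$
\mathbb EY^2=\mathbb E_{u,u'}\prod_{i:\,a_i\ne0}F_i^{\nu_i},\qquad F_i=\exp\Bigl(-\frac{|\ell_i(u)-\ell_i(u')|}{2\nu_i}\Bigr).
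$$

We use the geometric Brascamp–Lieb inequality [16] in Gaussian form. Suppose that orthogonal projections $P_i$ and weights $\nu_i>0$ satisfy $\sum_i\nu_iP_i=\mathrm{Id}$, and that $F_i\ge0$ depends on a standard Gaussian vector only through its image under $P_i$. Then $\mathbb E\prod_iF_i^{\nu_i}\le\prod_i(\mathbb EF_i)^{\nu_i}$. This applies on $\mathbb R^{2m}$, with $P_i$ projecting onto the span of $(a_i,0)$ and $(0,a_i)$.

Write $\ell_i(u)=\log\sigma(t_i+|a_i|y)$ with $y$ standard normal. Its derivative in $y$ is $|a_i|\sigma(-t_i-|a_i|y)\ge|a_i|\chi_ie^{-|a_i||y|}$. The density of $\ell_i(u)$ is therefore at most $e^{|a_i|^2/2}/(\sqrt{2\pi}\,|a_i|\chi_i)$. Multiplying by $\int e^{-|h|/(2\nu_i)}dh=4\nu_i$ bounds $\mathbb EF_i$, and hence

$$
\mathbb EY^2\le\bigl(4\epsilon\,e^{\epsilon^2/2}/\sqrt{2\pi}\bigr)^m. \tag{7}
$$

For $\epsilon\le1/3$, we have $(4/\sqrt{2\pi})\exp(\epsilon^2/2+e^{\epsilon^2/2}/2)<2.87$. Equations (6) and (7) now give Eq. (5). ∎

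The factor is optimal up to the constant 3. Take $f_0=0$ and $m$ disjoint blocks of even size $k$, each constrained to contain $k/2$ ones. With all spins in $I$ and $v=0$, we have $\epsilon=2/\sqrt k$ and $Q_0(g=0)\ge(2k)^{-m/2}$. Because probabilities sum to at most one, no procedure can give every feasible solution a gain above $(2\sqrt2/\epsilon)^m$.

Dense couplings can be treated by the standard Gaussian decoupling [17]. Choose $\kappa$ so that $M=J+\kappa\,\mathrm{Id}$ is positive definite, and draw $\zeta\sim\mathcal N(Mz,M)$. If $z\sim Q_v$, then given $\zeta$ all spins are independent, with $\lambda_i=b_i-\kappa/2+\zeta_i$. The proof applies conditionally on $\zeta$, with $I$ containing all spins. The gain is then the factor in Eq. (5) averaged over $\zeta\sim\mathcal N(Mx,M)$.

The gain is exponential when $m$ is proportional to $N$. The following setting includes the image reconstruction problem of Ref. [3] at any fixed $\beta$ and small sampling ratios.

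**Corollary.** *Suppose that each spin has at most $\Delta$ neighbors and that $|b_i|+\sum_j|J_{ij}|\le b_{\max}$. Let $I$ be a maximal uncoupled set. Let $A$ have independent standard normal entries, with $m=\lfloor\alpha N\rfloor$ and $C=Ax^*$ for a fixed $x^*$. There are $\alpha_0,c>0$, depending only on $\Delta$ and $b_{\max}$, with the following property. For fixed $0<\alpha<\alpha_0$, with probability tending to one over $A$, Algorithm 1 with $z\sim Q_0$ returns $x^*$ with probability at least*

$$
(c/\alpha)^{m/2}\sup_vQ_v(x^*).
$$

*Proof.* We have $|I|\ge N/(\Delta+1)$. With probability tending to one, the following three facts hold.

- Every column satisfies $|a_i|^2\le2m$.
- $|\nabla\phi(0)|=|A(\langle x\rangle_0-x^*)|\le2\sqrt{mN}$, because $\langle x\rangle_0$ does not depend on $A$.
- For every unit vector $e$, at least half of the $i\in I$ satisfy $0.1\le|a_i\cdot e|\le2$.

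The third fact follows from uniform convergence for classes of finite Vapnik–Chervonenkis dimension [18]. Each event has probability above $0.87$, the class has dimension $O(m)$, and the uniform deviation is $O(\sqrt{m/|I|})+o(1)$.

The third fact gives $H\succeq c'N\,\mathrm{Id}$ at $v=0$ for a constant $c'>0$, so $\epsilon^2\le2\alpha/c'$. A variance is at least the expected conditional variance given $x_{I^c}$. After decreasing $c'$, the same fact therefore gives

$$
\phi(te)\ge\phi(0)-2t\sqrt{mN}+c'Nt^2/2\qquad(0\le t\le1).
$$

For small $\alpha$, the right side exceeds $\phi(0)$ at $t=1$, so convexity implies $\inf\phi\ge\phi(0)-2m/c'$. Equation (3) and Theorem 1 complete the proof. ∎

By Eq. (4), the frozen pass with no multiplier search is thus exponentially faster than the best possible DUOM at the same temperature, once $\alpha$ is small. Both running times remain exponential in this regime.

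Next, we freeze the whole chain and use the sampler only as a function of the multiplier. Starting from $x=0$, perform $\tau$ heat-bath sweeps in a fixed order. In sweep $t$, spin $i$ is set to

$$
x_i=\mathbf 1\Bigl[U_{t,i}<\sigma\Bigl(b_i+\sum_jJ_{ij}x_j+a_i\cdot v\Bigr)\Bigr],
$$

where the $U_{t,i}$ are independent and uniform on $[0,1]$. Let $X(v)$ be the final state, computed with the same $U$ for every $v$.

An initial multiplier can be absorbed in $b$, so we start from $v=0$. Define $\bar\chi_i=\sigma'(b_i)$ and $n=\sum_i\bar\chi_i$. The quantity $n$ counts thermally active spins and is of order $N$ when the $b_i$ are bounded. For fixed $m$, $\theta\in(0,1)$, and $a,\mu,R>0$, we assume the following.

- **(A1)** Dobrushin's condition [19]: $\sum_j|J_{ij}|\le4\theta$ for all $i$.
- **(A2)** $A$ and $C$ are integral, and $|a_i|\le a$.
- **(A3)** $\sum_i\bar\chi_i\sin^2(a_i\cdot\omega/2)\ge\mu n|\omega|^2$ for all $\omega\in[-\pi,\pi]^m$.
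- **(A4)** $\phi$ has a minimizer $v^*$ with $|v^*|\le R$.

Condition (A3) excludes rank and parity obstructions. It holds if the $b_i$ are bounded and each member of a fixed generating set of $\mathbb Z^m$ forms a fixed fraction of the columns. The $K$-minimum set problem of Ref. [3] satisfies all four conditions for every fixed $\beta$ and fixed $K/N\in(0,1)$.

Below, constants depend only on $m,\theta,a,\mu,R$ and an accuracy exponent $D$. Let $\mathcal V$ be the ball of radius $2R+2$ about the origin, and put

$$
\Lambda=\mathcal V\cap n^{-1}\mathbb Z^m,\qquad G(v)=g(X(v))/n,\qquad\rho=(\log n)/n .
$$

The symbol $[\cdot]$ denotes rounding to $n^{-1}\mathbb Z^m$, and $e_k$ is the $k$th coordinate vector. Algorithm 2 reports failure if it leaves $\mathcal V$ or meets a singular matrix.

> **Algorithm 2: Ohzeki method with a frozen chain**
> 1. Draw $U$ once and set $v=0$.
> 2. Repeat $t_0$ times: $v\leftarrow[v-\eta G(v)]$.
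> 3. While $|G(v)|>\kappa_1\rho$, for at most $t_1$ iterations: set $\delta=\lceil n|G(v)|\rceil/n$, form the matrix $\hat H$ with columns $(G(v+\delta e_k)-G(v))/\delta$, and update $v\leftarrow[v-\hat H^{-1}G(v)]$.
> 4. Draw $j\in\mathbb Z^m$ uniformly subject to $\|j\|_\infty\le\lceil\kappa_2\log n\rceil$.
> 5. **Return** $X(v+j/n)$ if it is feasible. Otherwise report failure.

**Theorem 2.** *Assume (A1)–(A4), fix $D>0$, and let $n$ be sufficiently large.*

*(i) We have $\sup_vQ_v(g=0)=O(n^{-m/2})$. Every refreshed solver therefore needs $\Omega(n^{m/2})$ samples to find a feasible solution with probability $1/2$.*

*(ii) There are constants $\eta,t_0,\kappa_1,\kappa_2$ and choices $\tau=O(\log n)$ and $t_1=2\log_2\log n+O(1)$ for which Algorithm 2 succeeds with probability $\Omega((\log n)^{-m})$. Conditional on success, its output is within total variation distance $n^{-D}$ of*

$$
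Q^{\rm con}(x)\propto e^{-\beta f_0(x)}\mathbf 1[Ax=C].
$$

Running $O((\log n)^{m+1})$ independent copies in parallel succeeds with probability $1-n^{-D}$. This takes $2\log_2\log n+O(1)$ iterations and $O((\log n)^{m+1}\log\log n)$ MCMC runs in total.

The proof uses two lemmas. Throughout, $|\sigma''|\le\sigma'\le1/4$. It follows that $\sigma'$, evaluated at any possible field on spin $i$ with $v\in\mathcal V$, is within a constant factor of $\bar\chi_i$.

**Lemma 1.** *There is a constant $c>0$ such that $|\langle e^{\mathrm i\omega\cdot g}\rangle_v|\le e^{-cn|\omega|^2}$ for $v\in\mathcal V$ and $\omega\in[-\pi,\pi]^m$.*

*Proof.* We use a bond expansion of the Edwards–Sokal type [20]. Write $e^{J_{ij}x_ix_j}=e^{\min(J_{ij},0)}(1+W_{ij})$, where $0\le W_{ij}(x_i,x_j)\le e^{|J_{ij}|}-1$. Expanding the product over pairs defines a joint law of spins and bonds.

Given the spins, the bonds are independent. The indicator $\iota_i$ that no bond touches $i$ has conditional mean at least $e^{-\sum_j|J_{ij}|}\ge e^{-4}$. Given the bonds, each untouched spin is independent of all others and equals 1 with probability $\sigma(b_i+a_i\cdot v)$. Hence

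$$
|\langle e^{\mathrm i\omega\cdot g}\rangle_v|\le\mathbb E\prod_i(1-h_i\iota_i)^{1/2},\qquad h_i=4\sigma'(b_i+a_i\cdot v)\sin^2(a_i\cdot\omega/2).
$$

Finner's inequality [21] states that $\mathbb E\prod_iF_i\le\prod_i(\mathbb EF_i^2)^{1/2}$ for nonnegative functions of independent variables, provided each variable enters at most two of them. Applied to the bonds given the spins, it bounds the right side by $\exp(-\frac12e^{-4}\sum_ih_i)$. Condition (A3) completes the proof. ∎

Let $\Gamma(v)=\langle g\rangle_v/n$. Expanding Lemma 1 at $\omega=0$ shows that the symmetric Jacobian satisfies $\nabla\Gamma\succeq c\,\mathrm{Id}$ on $\mathcal V$. The next lemma shows that the noise in $G$ largely cancels between nearby multipliers.

**Lemma 2.** *(a) For $v\in\mathcal V$, the state $X(v)$ can be coupled to a sample of $Q_v$ with expected Hamming distance $O(n\theta^\tau)$.*

*(b) The first and second derivatives of $\Gamma$ are $O(1)$ on $\mathcal V$.*

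*(c) Fix $D'>0$, and let $\tau$ be a sufficiently large multiple of $\log n$. With probability at least $1-n^{-D'}$, all $v,v'\in\Lambda$ satisfy*

$$
|G(v)-\Gamma(v)|=O(\sqrt\rho), \tag{8}
$$

$$
|G(v')-G(v)-\Gamma(v')+\Gamma(v)|=O\bigl(\sqrt{\rho|v'-v|}+\rho\bigr), \tag{9}
$$

*with constants that may depend on $D'$.*

*Proof.* For (a), run a second chain with the same $U$ from a stationary initial state. By (A1) and induction over updates, the two chains disagree at a given spin in sweep $t$ with probability at most $\theta^t$. In the last sweep, using $\sigma'=O(\bar\chi_i)$ improves this to $O(\bar\chi_i\theta^\tau)$. Summing over $i$ proves (a).

For (b) and (c), number the updates $s=1,\dots,N\tau$. Update $s$ belongs to sweep $t(s)$ and acts on spin $i(s)$. Its result $Y_s$ equals 1 with conditional probability $p_s$. Put $\gamma_{sr}=|J_{i(s)i(r)}|/4$ if $r$ is the latest update of spin $i(r)$ before $s$, and $\gamma_{sr}=0$ otherwise.

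Let $\vartheta=\sqrt\theta$ and $w_s=\vartheta^{\tau-t(s)}$. Each value is read at most once by every other spin, and at most one sweep later. Thus

$$
\sum_{r\ge1}\gamma_{sr}\le\theta,\qquad B_r:=\sum_sw_s\gamma_{sr}\le\vartheta w_r\quad(r\ge1). \tag{10}
$$

To vary the multiplier, write it as $v+Y_0e+Y_{-1}e'$ with two extra binary inputs, all four values lying in $\mathcal V$. Set $\gamma_{s0}=\kappa\bar\chi_{i(s)}|e|$ and $\gamma_{s,-1}=\kappa\bar\chi_{i(s)}|e'|$ for a large constant $\kappa$. Then $B_0=O(n|e|)$ and $B_{-1}=O(n|e'|)$.

For a function of the $Y$'s, let $d_r$ denote its largest absolute first difference in $Y_r$. Let $d_{qr}$ denote its largest absolute mixed difference in distinct variables $Y_q,Y_r$. The bounds on $\sigma'$ and $\sigma''$ give

$$
d_rp_s\le\gamma_{sr},\qquad d_{qr}p_s\le4\gamma_{sq}\gamma_{sr}\ \ (q\ge1),\qquad d_{-1,0}\,p_s\le a|e'|\gamma_{s0}.
$$

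Let $F$ be one component of $g(X)$, and let $\Psi_s=\mathbb E[F\mid Y_{\le s}]$. Put $\Delta_s=\Psi_s|_{Y_s=1}-\Psi_s|_{Y_s=0}$, so that

$$
\Psi_{s-1}=\Psi_s|_{Y_s=0}+p_s\Delta_s .
$$

For $r<s$, this gives $d_r\Psi_{s-1}\le d_r\Psi_s+\gamma_{sr}\max|\Delta_s|$. The function $F$ is affine in the results of the last sweep, so $d_rF\le aw_r$. Backward induction with Eq. (10) yields

$$
|\Delta_s|\le Lw_s,\qquad d_0\Psi_0\le LB_0,\qquad L=a/(1-\vartheta).
$$

For mixed differences, the discrete product rule gives

$$
d_{qr}\Psi_{s-1}\le d_{qr}\Psi_s+\gamma_{sq}\,d_{rs}\Psi_s+\gamma_{sr}\,d_{qs}\Psi_s+Lw_s\,d_{qr}p_s\qquad(q,r<s). \tag{11}
$$

Define $M_r^s=\sum_{1\le q\le s,\ q\ne r}d_{qr}\Psi_s$. Summing Eq. (11) over $1\le q<s$ with $q\ne r$ gives

$$
M_r^{s-1}\le M_r^s-(1-\theta)\,d_{rs}\Psi_s+\gamma_{sr}(M_s^s+4Lw_s).
$$

Since $M_r^{N\tau}=0$, this telescopes. With $r_+=\max(r,0)$,

$$
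M_r^{r_+}+(1-\theta)\sum_{s>r_+}d_{rs}\Psi_s\le\sum_{s>r_+}\gamma_{sr}(M_s^s+4Lw_s).
$$

Backward induction gives $M_s^s\le4L\vartheta w_s/(1-\vartheta)$, and consequently

$$
\sum_{s>r_+}d_{rs}\Psi_s=O(B_r)\qquad(r\ge-1). \tag{12}
$$

Now sum Eq. (11) over $s$ with $(q,r)=(-1,0)$, and use Eq. (12). This gives

$$
d_{-1,0}\Psi_0=O(|e|B_{-1}+|e'|B_0)=O(n|e||e'|).
$$

The first and second differences of $\mathbb EG$ are therefore $O(|e|)$ and $O(|e||e'|)$, uniformly in $\tau$. Letting $\tau\to\infty$ and using (a) proves (b).

For (c), take $e=v'-v$ and $Y_{-1}=0$, and let primes denote the chain at $v'$. Put $Z_s=|Y_s-Y_s'|$, so that $Z_0=1$, and let $\mathcal Z=\sum_{s\ge1}w_sZ_s$. Given the past, $Z_s=1$ with probability

$$
|p_s-p_s'|\le\pi_s:=\sum_{0\le r<s}\gamma_{sr}Z_r .
$$

Equation (10) gives $\sum_sw_s\pi_s\le B_0+\vartheta\mathcal Z$. Because $w_s\le1$, the partial products of $\exp(\lambda w_sZ_s-(e^\lambda-1)w_s\pi_s)$ form a supermartingale for $\lambda>0$. Choosing $\lambda=\log(1/\vartheta)$ yields

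$$
\mathbb E\,e^{(\lambda-1+\vartheta)\mathcal Z}\le e^{(1/\vartheta-1)B_0},\qquad\lambda-1+\vartheta>0 .
$$

Thus $\mathcal Z=O(n|e|+\log n)$, except with probability smaller than any prescribed power of $1/n$.

The centered difference of the two outputs is the martingale sum

$$
F-F'-\mathbb E(F-F')=\sum_s\bigl[(Y_s-p_s)\Delta_s-(Y_s'-p_s')\Delta_s'\bigr].
$$

Each term is at most $2L$ in absolute value, with conditional variance at most $2L^2w_s\pi_s+L|\Delta_s-\Delta_s'|$. Moreover, $|\Delta_s-\Delta_s'|\le\sum_{0\le r<s}Z_r\,d_{rs}\Psi_s$. By Eqs. (10) and (12), the conditional variances sum to $O(B_0+\mathcal Z)$.

Freedman's inequality [22] applies to a martingale with increments bounded by $2L$. The probability that it deviates by $y$ while its conditional variances sum to at most $V$ is at most $2\exp(-y^2/(2V+4Ly/3))$. The deviation is therefore $O(\sqrt{n|e|\log n}+\log n)$, again with an arbitrarily small polynomial failure probability.

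Likewise, the conditional variances of $F-\mathbb EF=\sum_s(Y_s-p_s)\Delta_s$ sum to $O(n)$, which gives a deviation of $O(\sqrt{n\log n})$. By (a), the bias $\mathbb EG-\Gamma$ is $O(\rho)$. A union bound over the $O(n^{2m})$ pairs in $\Lambda$ proves (c). ∎

*Proof of Theorem 2.* Fourier inversion and Lemma 1 give $Q_{v^*}(g=0)=O(n^{-m/2})$. Equations (3) and (4) then prove (i).

For (ii), take $D'=D+m+2$, and work on the event $\mathcal E$ of Lemma 2(c). For a small constant $\eta$, each update in step 2 satisfies

$$
|v_{\rm new}-v^*|\le(1-c\eta)|v-v^*|+O(\sqrt\rho).
$$

The iterates stay in $\mathcal V$. After $t_0=O(1)$ steps, $r=|G(v)|$ is below any prescribed constant $r_0$.

Consider an iteration of step 3 with $\kappa_1\rho<r\le r_0$. By Eq. (8), $|v-v^*|=O(r+\sqrt\rho)$. Since $r\le\delta\le2r$, Lemma 2(b) and Eq. (9) give

$$
\|\hat H-\nabla\Gamma(v)\|=O\bigl(r+\sqrt{\rho/r}\bigr).
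$$

For small $r_0$ and large $\kappa_1$, it follows that $\|\hat H^{-1}\|=O(1)$. The step has length $O(r)$, and all queried points lie in $\Lambda$. Applying Lemma 2(b) and Eq. (9) to this step, with the $O(1/n)$ rounding error included, yields

$$
r_{\rm new}\le\kappa_0\max\{r^2,\sqrt{\rho r}\}. \tag{13}
$$

Here $\kappa_0\ge1$ does not change when $r_0$ is decreased or $\kappa_1$ is increased. Choose $r_0\le1/(2\kappa_0)$ and $\kappa_1\ge4\kappa_0^2$, so that $r$ decreases at every iteration.

While $r\ge\rho^{1/3}$, the new value of $\kappa_0r$ is at most the square of the old one. Afterwards, the new value of $r/(\kappa_0^2\rho)$ is at most the square root of the old one. Each phase lasts at most $\log_2\log n+O(1)$ iterations. Step 3 therefore ends at a point $\hat v$ with $|G(\hat v)|\le\kappa_1\rho$.

If $v\in\Lambda$ and $G(v)=0$, then Eq. (9) gives

$$
c|v-\hat v|\le|\Gamma(v)-\Gamma(\hat v)|=O\bigl(\sqrt{\rho|v-\hat v|}+\rho\bigr).
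$$

Hence $|v-\hat v|=O(\rho)$. For a suitable $\kappa_2$, the window in step 4 lies in $\Lambda$ and contains *every* $v\in\Lambda$ for which $X(v)$ is feasible.

Let $W=O((\log n)^m)$ be the fixed number of points in the window. On $\mathcal E$, every feasible $x$ satisfies

$$
\Pr(\text{return }x\mid U)=W^{-1}\sum_{v\in\Lambda}\mathbf 1[X(v)=x]. \tag{14}
$$

The right side no longer involves the adaptive search. Average Eq. (14) over $U$, using $\Pr(\mathcal E^c)\le n^{-D'}$, $|\Lambda|=O(n^m)$, and Lemma 2(a). By Eq. (3), we obtain

$$
\sum_x\bigl|\Pr(\text{return }x)-W^{-1}\Sigma\,Q^{\rm con}(x)\bigr|\le n^{-D-1},\qquad\Sigma=\sum_{v\in\Lambda}Q_v(g=0). \tag{15}
$$

It remains to show that $\Sigma=\Omega(1)$. For fixed $u\in\mathbb R^m$, Lemma 2(b) gives

$$
\log\langle e^{u\cdot g/\sqrt n}\rangle_{v^*}=\tfrac12u^{\mathsf T}\nabla\Gamma(v^*)u+O(|u|^3/\sqrt n).
$$

Any sequence of instances with $n\to\infty$ has a subsequence along which $\nabla\Gamma(v^*)$ converges to a positive definite matrix. Along this subsequence, $g/\sqrt n$ converges in law to a nondegenerate centered Gaussian. Lemma 1 permits dominated convergence in the Fourier inversion formula, so $n^{m/2}Q_{v^*}(g=0)$ has a positive limit. Therefore $Q_{v^*}(g=0)=\Omega(n^{-m/2})$ uniformly over instances.

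There are $\Omega(n^{m/2})$ points of $\Lambda$ within distance $n^{-1/2}$ of $v^*$, and each has $\phi(v)-\phi(v^*)=O(1)$. Equation (3) gives $\Sigma=\Omega(1)$. Both claims in (ii) now follow from Eq. (15). ∎

The constant 4 in (A1) cannot be increased. Take $N$ even, one constraint $\sum_ix_i=N/2$, and the Curie–Weiss weight $\exp\bigl(\frac{J_0}{2N}(\sum_ix_i-N/2)^2\bigr)$ with $J_0>4$. By symmetry $v^*=0$. Stirling's formula shows that density $1/2$ is a strict local minimum of the log-weight per spin, including entropy. Thus $\sup_vQ_v(g=0)=e^{-\Omega(N)}$. With an equilibrated sampler, even the whole grid $\Lambda$ is then exponentially unlikely to produce a feasible sample, whether or not the random numbers are frozen.

In conclusion, this study showed that frozen random numbers accelerate the Ohzeki method beyond the limit of step-size learning. A frozen last pass increases the probability of every feasible solution by a factor whose order is optimal, and it can be appended to each sample of DUOM. Under (A1)–(A4), a frozen chain reduces the cost of exact feasibility from $\Omega(n^{m/2})$ samples to polylogarithmically many runs in $O(\log\log n)$ iterations.

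The comparisons are made at equal temperature, and no numerical experiments were performed. The bounds give no gain when only a few spins are thermally active, as in the $K$-minimum set experiment of Ref. [3], where $N/\beta=2$. Theorem 1 applies to samples from a quantum annealer, whereas Theorem 2 requires control of the random numbers. Open directions include extending Theorem 2 to growing $m$ and to low-temperature phases without coexistence.

---

1. S. Kirkpatrick, C. D. Gelatt, and M. P. Vecchi, Science **220**, 671 (1983).
2. M. Ohzeki, Sci. Rep. **10**, 3126 (2020).
3. R. Hagiwara and S. Takabe, arXiv:2402.13608.
4. J. R. Hershey, J. Le Roux, and F. Weninger, arXiv:1409.2574.
5. R. Hagiwara, S. Arai, and S. Takabe, arXiv:2501.03518.
6. R. Hagiwara, S. Arai, and S. Takabe, arXiv:2607.20042.
7. C.-H. Ou, arXiv:2611.27702.
8. S. Engen and M. Lillegård, Biometrika **84**, 235 (1997).
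9. B. H. Lindqvist and G. Taraldsen, Biometrika **92**, 451 (2005).
10. G. Papandreou and A. L. Yuille, Proc. IEEE Int. Conf. Computer Vision, 2011, p. 193.
11. B. Rosén, J. Stat. Plan. Inference **62**, 159 (1997).
12. Y. Perl, A. Itai, and H. Avni, Commun. ACM **21**, 550 (1978).
13. V. Jain, W. Perkins, A. Sah, and M. Sawhney, arXiv:2108.01161.
14. A. Kuchukova, W. Perkins, and X. Povill, arXiv:2603.08259.
15. E. Zemel, Inf. Process. Lett. **18**, 123 (1984).
16. F. Barthe, Invent. Math. **134**, 335 (1998).
17. J. Martens and I. Sutskever, Proc. AISTATS, 2010, p. 517.
18. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Sect. 8.3.
19. R. L. Dobrushin, Theory Probab. Appl. **13**, 197 (1968).
20. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
21. H. Finner, Ann. Probab. **20**, 1893 (1992).
22. D. A. Freedman, Ann. Probab. **3**, 100 (1975).
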